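\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Uniqueness and Compactness in Exterior Domains]{Uniqueness and Compactness of Positive Solutions in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions two and three, the saturable and the cubic Schr\"odinger equations have exactly one positive solution at low frequency in every exterior domain. For subcritical powers this holds if and only if $(N-2)p\le N$. At every frequency the positive solutions form a compact set of degree $(-1)^{N+1}$, whatever the topology of the domain. The proofs combine a local moving plane argument with a balance of forces.
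\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the number of positive solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\la u=f(u)&\text{in }\Omega,\\
u\in H^1_0(\Omega),
\end{cases}
\end{equation}
where $\la>0$ and $\Omega=\R^N\setminus K$, $N\ge2$, is an exterior domain. By this we mean that the \emph{obstacle} $K$ is the closure of a non-empty, bounded, smooth open set, and that $\Omega$ is connected. Our two models are
\begin{gather}
f(t)=\frac{t^3}{1+st^2},\qquad 0<s\la<1,\label{sat}\\
f(t)=t^p,\qquad p>1,\quad (N-2)p<N+2.\label{pow}
\end{gather}
The first describes light beams in saturable media. The second, with $p=3$, describes Kerr media.

Problem \eqref{P} has no solution at the least action level. For \eqref{pow}, Benci and Cerami \cite{BC} found a positive solution at a higher level when $\la$, or the obstacle, is small, and Bahri and Lions \cite{BL} removed the smallness assumption. Cerami and Passaseo \cite{CP1,CP2} obtained further solutions from the topology of $\Omega$, under conditions on $\la$ or on the geometry. Maia and Pellacci \cite{MP} proved existence in every exterior domain for a class of asymptotically linear $f$ that contains \eqref{sat}, assuming uniqueness for the equation in $\R^N$. They left open whether the topology of $\Omega$ yields multiplicity.

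These results bound the number of solutions from below, and they concern a limited range of action levels. Much less is known about the set of \emph{all} positive solutions. Outside a ball, \eqref{pow} has a unique radial one (see \cite[Proposition 2.4]{RRS}). Dancer \cite{Da} studied bounded domains with small holes. The uniqueness theorem of Ji and Wu \cite{JW} concerns reactions of monostable type, a different regime. We know of no uniqueness theorem for \eqref{P} without symmetry, and of no a priori bound on the action. A solution could have any number of bumps, arbitrarily far from $K$, and the obstacle blocks the moving plane method that rules this out in $\R^N$.

For the two models we prove the following.

\begin{theorem}\label{model}
Let $N\in\{2,3\}$, $s\ge0$ and $f(t)=t^3/(1+st^2)$. For every exterior domain $\Omega$ there is $\la_0>0$ such that, for $0<\la<\la_0$, Problem \eqref{P} has exactly one positive solution. This solution is non-degenerate and has Morse index $N+1$.
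\end{theorem}

\begin{theorem}\label{power}
Let $N\ge2$ and let $f$ be given by \eqref{pow}.
\begin{itemize}
\item[i)] If $(N-2)p\le N$, the conclusion of Theorem \ref{model} holds in every exterior domain. If $K$ is star-shaped, it holds for all $p$ in \eqref{pow}.
\item[ii)] If $(N-2)p>N$, there is an exterior domain in which \eqref{P} has at least two positive solutions for every small $\la>0$.
\end{itemize}
\end{theorem}

So, in the range of Theorems \ref{model} and \ref{power}\,i), the solutions of \cite{BC} and \cite{MP} are the only ones, and they inherit every symmetry of $K$. Section \ref{setting} contains results for a general non-linearity. With no smallness assumption, the positive solutions form a compact set of degree $(-1)^{N+1}$ (Theorem \ref{compact}). For \eqref{sat}, every obstacle of small diameter carries exactly one positive solution, and for $N\ge3$ every odd number of solutions occurs in every topological type (Theorem \ref{unique}). Hence topology alone does not force multiplicity in the problem of \cite{MP}. We do not count the solutions outside large obstacles.

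The main step is to show that solutions stay close to the obstacle. We run the moving plane method of \cite{GNN} only in a large ball around the outermost bump, and allow an exponentially small error. This shows that the bump is isolated and has bounded size. We then compute the force acting on it. If its distance from $K$ is $R$, the obstacle repels it with a force of order at most $R^{1-N}e^{-2\sqrt\la R}$, while any other bump attracts it with a force of order at least $R^{(1-N)/2}e^{-2\sqrt\la R}$. These cannot balance. The comparison of these two rates comes from \cite{BLi,BL}, where it is applied to the action of test functions. Here it is applied to arbitrary solutions.

In Section \ref{setting} we state the general results. Section \ref{asymptotic} contains the preliminary estimates and Section \ref{compactness} the compactness argument. The theorems are proved in Section \ref{final}.

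\section{Setting of the problem and main results}\label{setting}

From now on $\la=1$ unless we say otherwise. This costs no generality, since we may replace $K$ by $\sqrt\la K$ and $f$ by $f/\la$. If we also rescale the unknown, \eqref{pow} is unchanged, and in \eqref{sat} $s$ becomes $s\la$.

Functions of $H^1_0(\Omega)$ are extended by zero. We write $(u,v)=\int\nabla u\cdot\nabla v+uv$ and $\|u\|^2=(u,u)$. Non-degeneracy and Morse index of a solution $u$ refer to the form $\|\phi\|^2-\int f'(u)\phi^2$ on $H^1_0(\Omega)$.

Put $F(t)=\int_0^tf$. We assume that, for some $D>0$ and $\gamma\in(0,1]$,
\begin{gather}
f\in C^1(\R),\qquad f=0\text{ on }(-\infty,0],\qquad |f'(t)|\le Dt^\gamma\text{ on }[0,1],\label{f1}\\
f'(t)>f(t)/t\qquad\text{for all }t>0.\label{f2}
\end{gather}
Then $f$ and $f'$ are positive on $(0,\infty)$. We call $f$ \emph{asymptotically linear} if, in addition,
\begin{equation}\label{f3}
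1<\lim_{t\to\infty}f(t)/t<\infty .
\end{equation}
For such $f$, and for \eqref{pow}, positive solutions belong to $C^2(\overline\Omega)$ and vanish at infinity. They are the non-zero fixed points of $u\mapsto(-\Delta+1)^{-1}f(u)$, with Dirichlet conditions, in the space
\[
Y_a=\{u\in C(\overline\Omega):e^{a|x|}u(x)\to0\text{ as }|x|\to\infty\},\qquad 0<a<1/2,
\]
with the weighted supremum norm. Their \emph{total degree} is the Leray--Schauder index of this set of fixed points. We will see that it is well defined.

\begin{theorem}\label{compact}
Let $f$ satisfy \eqref{f1}--\eqref{f3}, or be given by \eqref{pow}. For every exterior domain there is $C$ such that all positive solutions of \eqref{P} satisfy $u(x)\le Ce^{-|x|/2}$. They form a compact subset of $H^1_0(\Omega)$ of total degree $(-1)^{N+1}$.
\end{theorem}

\begin{remark}
In particular the number of positive solutions is finite and odd whenever they are all non-degenerate. The theorem also recovers the existence result of \cite{MP}, without its uniqueness and non-quadraticity hypotheses.
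\end{remark}

To count solutions exactly we need a hypothesis on the problem at infinity.
\begin{itemize}
\item[(U)] The positive solutions of $-\Delta u+u=f(u)$ in $H^1(\R^N)\cap L^\infty(\R^N)$ are the translates $w_y=w(\cdot-y)$ of one radial function $w$, with $w'(r)<0$ for $r>0$. Moreover $w$ has Morse index one, and the kernel of $-\Delta+1-f'(w)$ is spanned by $\partial_1w,\dots,\partial_Nw$.
\end{itemize}
Note that $w''(0)<0$. Otherwise $f(w(0))=w(0)$, and $w$ would be constant.

\begin{remark}\label{remU}
Both models satisfy (U). Positive solutions are radially decreasing by \cite{GNN}. Uniqueness and non-degeneracy for \eqref{pow} are in \cite{Kw}. For \eqref{sat} they follow from \cite{Mc}; see \cite[Theorem 1]{LR} and the discussion of the case $\beta=\infty$ there. The requirement is that $g(t)=f(t)-t$ have a single, simple, positive zero $t_0$, and that for every $k>1$ the function $tg'-kg$ have exactly one positive zero, larger than $t_0$. This holds because
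\[
\frac{tg'(t)}{g(t)}=1+\frac2{(1-s)t^2-1}+\frac2{1+st^2}
\]
is less than $1$ on $(0,t_0)$ and decreases from $+\infty$ to $1$ on $(t_0,\infty)$. Finally, a dilation of $w$ is a minimizer under one constraint \cite{BeL,BGK}, so the Morse index is at most one. By \eqref{f2} it equals one.
\end{remark}

\begin{theorem}\label{unique}
Assume \eqref{f1}--\eqref{f3} and {\rm(U)}.
\begin{itemize}
\item[i)] There is $d_0=d_0(N,f)>0$ such that \eqref{P} has exactly one positive solution whenever $\diam K<d_0$. It is non-degenerate and has Morse index $N+1$.
\item[ii)] Let $N\ge3$ and $k\ge1$. Every exterior domain is mapped, by a diffeomorphism of $\R^N$, onto one in which \eqref{P} has exactly $2k-1$ positive solutions.
\end{itemize}
\end{theorem}

The uniqueness results come from a classification of the solutions outside obstacles of small capacity. Let $\zeta_K\in H^1(\R^N)$ be equal to $1$ on $K$ and solve $-\Delta\zeta_K+\zeta_K=0$ in $\Omega$, and put $\capa K=\|\zeta_K\|^2$. Then $0<\zeta_K\le1$, and there is a probability measure $\mu_K$ on $K$ such that
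\begin{equation}\label{cap}
-\Delta\zeta_K+\zeta_K=(\capa K)\,\mu_K,\qquad \int\zeta_K=\capa K .
\end{equation}
We call a sequence $(K_n,f_n)$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] the $f_n$ satisfy \eqref{f1} and \eqref{f2}, with the same $D$ and $\gamma$, and converge in $C^1_{\rm loc}(\R)$ to a function $f$ satisfying \eqref{f2};
\item[(A2)] the obstacles $K_n$ lie in a fixed ball $B_\rho$ centred at $0$, and either $\capa K_n\to0$, or $K_n=\tau_nK$ with $\tau_n\to\tau>0$.
\end{itemize}
We denote by $(P_n)$ Problem \eqref{P} for the pair $(K_n,f_n)$.

\begin{theorem}\label{count}
Let $(K_n,f_n)$ be admissible, with $\capa K_n\to0$ and $\mu_{K_n}\rightharpoonup\mu$, and let $f$ satisfy {\rm(U)}. Suppose that
\[
\Gamma(y)=\frac12\int w(x-y)^2\,d\mu(x)
\]
has exactly $k$ critical points $y^1,\dots,y^k$, all non-degenerate.
\begin{itemize}
\item[i)] For large $n$, $(P_n)$ has uniformly bounded positive solutions $u_n^1,\dots,u_n^k$, with $u_n^j\to w_{y^j}$ in $H^1(\R^N)$.
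\item[ii)] Given $M$, for large $n$ there is no other positive solution with $u\le M$.
\item[iii)] For large $n$, $u_n^j$ is non-degenerate, and its Morse index is one plus the number of negative eigenvalues of $D^2\Gamma(y^j)$.
\end{itemize}
\end{theorem}

\section{Asymptotic Estimates}\label{asymptotic}

Let $G(x)=G(|x|)$ be the fundamental solution of $-\Delta+1$. It is positive and decreasing, $G$ and $\nabla G$ are integrable, and as $r\to\infty$
\begin{equation}\label{G}
G(r)\sim c_Nr^{-(N-1)/2}e^{-r},\qquad G'/G\to-1,\qquad G''/G'\to-1 .
\end{equation}
In particular
\begin{equation}\label{GG}
G(r)G(r')\le C\min\{r,r'\}^{-(N-1)/2}\,G(r+r')\qquad\text{for }r,r'\ge1.
\end{equation}
Put $X=L^2(\R^N)\cap L^{2N}(\R^N)$ and $\G g=G*g$. The operator $\G$ is bounded from $X$ to $H^2\cap W^{2,2N}$, hence to $C^{1,1/2}(\R^N)$. Let $\G_Kg\in H^1_0(\Omega)$ be the solution of $-\Delta u+u=g$ in $\Omega$, and let $G_K(x,y)$ be the corresponding Green function.

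\begin{lemma}\label{force}
For $g\in X$ we have $\G g-\G_Kg=G*\nu_K[g]$, where $\nu_K[g]$ is a measure on $K$ that depends linearly on $g$. If $g\ge0$, it is non-negative and has mass $\int g\zeta_K$. Moreover
\begin{gather}
|\G g-\G_Kg|\le C_N\|g\|_X\,\zeta_K,\label{diff}\\
\int g\,\nabla\G_Kg=\int\nabla\G g\;d\nu_K[g].\label{id}
\end{gather}
\end{lemma}

\begin{proof}
If $g\ge0$, then $\G_Kg\ge0$, and its extension by zero is a subsolution in $\R^N$. So $\nu_K[g]=g-(-\Delta+1)\G_Kg$ is a non-negative measure on $K$. Its mass is $(\G g-\G_Kg,\zeta_K)=\int g\zeta_K$. For general $g$ we use linearity. The maximum principle gives \eqref{diff}. Since $\nabla G$ is odd, $\int g\nabla\G g=0$ and $\int g\nabla(G*\nu)=-\int\nabla\G g\,d\nu$. This proves \eqref{id}.
\end{proof}

\begin{lemma}\label{green}
Let $K\subset B_\rho$. There are $C$ and $\rho_1\ge\rho+1$, depending only on $N$ and $\rho$, such that
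\[
0\le G(x-y)-G_K(x,y)\le CG(x)G(y)\le\tfrac12G(x-y)\qquad\text{for }|x|,|y|\ge\rho_1 .
\]
\end{lemma}

\begin{proof}
If $|y|\ge\rho+1$ and $x\in K$, then $G(x-y)\le CG(y)$ and $G(x)\ge G(\rho)$. The first two inequalities follow from the maximum principle in $x$. The last follows from \eqref{GG} when $\rho_1$ is large.
\end{proof}

From here to the end of Section \ref{compactness}, $(K_n,f_n)$ is admissible, and $C,c$ denote positive constants independent of $n$. For positive solutions $u_n\le M$ of $(P_n)$ we usually drop the index, and constants may depend on $M$. Fix $\delta\in(0,1]$ with $D\delta^\gamma\le3/4$, and set
\[
A=\{u\ge\delta\},\qquad d(x)=\dist(x,A).
\]
The set $A$ is compact. It is non-empty because $f(u)\ge u$ at a maximum point. Since $|\Delta u|\le Cu$ in $\Omega$, the Harnack inequality holds there with uniform constants.

Let $\Phi(r)$ be the mean of $e^{x_1}$ on $\{|x|=r\}$. Then $c_\theta e^{\theta r}\le\Phi(r)\le e^r$ for every $\theta<1$. If $0\le z\le M$ and $-\Delta z+k^2z\le0$ in $B_r(\xi)$, comparison gives
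\begin{equation}\label{barrier}
z(x)\le M\,\Phi(k|x-\xi|)/\Phi(kr)\qquad\text{in }B_r(\xi).
\end{equation}

\begin{lemma}\label{decay}
Let $u\le M$. Then $u\le C_\theta e^{-\theta d}$ for every $\theta\in(0,1)$. In particular, with $\sigma=\gamma/2$,
\begin{equation}\label{fdecay}
f(u)\le Ce^{-(1+\sigma)d},\qquad F(u)\le Ce^{-(2+\sigma)d}.
\end{equation}
\end{lemma}

\begin{proof}
We have $-\Delta u+u\le f(u)$ in $\R^N$, and $f(u)\le\frac34u$ outside $A$. So \eqref{barrier} gives $u\le M/\Phi(d/2)$. Given $k\in(\theta,1)$, there is therefore $d_k$ such that $f(u)\le(1-k^2)u$ where $d\ge d_k$. Now apply \eqref{barrier} in the ball of centre $x$ and radius $d(x)-d_k$. For \eqref{fdecay}, use $f(t)\le Ct^{1+\gamma}$ on $[0,M]$ and take $\theta=(2+\sigma)/(2+\gamma)$.
\end{proof}

The next lemma says that a bump cannot be hidden by the obstacle.

\begin{lemma}\label{harnack}
Let $v_n\in H^1_0(\R^N\setminus K_n)$ be continuous, with $0\le v_n\le1$ and $|\Delta v_n|\le Cv_n$ outside $K_n$. If $\liminf v_n(x_n)>0$, $|y_n-x_n|\le C$ and $|y_n|\ge\rho+1$, then $\liminf v_n(y_n)>0$.
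\end{lemma}

\begin{proof}
We may pass to subsequences. If $|x_n|\to\infty$, this is the Harnack inequality, so let $(x_n)$ be bounded. Since $-\Delta v_n\le C$ in $\R^N$, the sequence is bounded in $H^1_{\rm loc}$, and
\begin{equation}\label{mean}
v_n(x)\le\frac1{|B_r|}\int_{B_r(x)}v_n+Cr^2\qquad\text{for all }x\text{ and }r>0.
\end{equation}
Hence $v_n\rightharpoonup v\not\equiv0$, and the convergence is locally uniform outside $\overline B_\rho$.

If $K_n=\tau_nK$ with $\tau_n\to\tau>0$, then $v=0$ a.e.\ on $\tau K$, and $|\Delta v|\le Cv$ in the connected set $\R^N\setminus\tau K$. If $\capa K_n\to0$, the test functions $\varphi(1-\zeta_{K_n})$, $\varphi\in C_c^\infty(\R^N)$, show that $|\Delta v|\le Cv$ in $\R^N$. In both cases $v>0$ outside $\overline B_\rho$, by the strong maximum principle.
\end{proof}

We now obtain $L^\infty$ bounds by the blow-up method of \cite{GS}. The role of the exterior Lane--Emden problem for small holes is familiar from \cite{Da}.

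\begin{lemma}\label{bounded}
The positive solutions of $(P_n)$ are uniformly bounded in each of the following cases:
\begin{itemize}
\item[a)] $f_n(t)\le Ct$ for all $t>0$, and $f_n(t)\ge(1+c)t$ for $t\ge C$;
\item[b)] $K_n=\tau_nK$, $\tau_n\to\tau>0$, $f_n(t)=t^{p_n}$, and $p_n\to p$, all exponents being as in \eqref{pow};
\item[c)] $K_n=\tau_nK$, $\tau_n\to0$, $f_n$ is given by \eqref{pow}, and either $(N-2)p\le N$ or $K$ is star-shaped;
\item[d)] $K_n=\tau_nK$, $\tau_n\to0$, $N\le3$, and $f_n(t)=t^3/(1+s\tau_n^2t^2)$ with $0<s\tau_n^2<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $M_n=\max u_n=u_n(x_n)\to\infty$. Constant sequences are covered by a) and b), so in c) and d) we may assume that this happens while $\tau_n\to0$.

In case a), choose balls of a fixed radius, disjoint from $B_{\rho+1}$ and at bounded distance from $x_n$, whose first Dirichlet eigenvalue is less than $c$. By Lemma \ref{harnack}, applied to $u_n/M_n$, the minimum of $u_n$ on these balls tends to infinity. So $-\Delta u_n\ge cu_n$ there, which is impossible for a positive function.

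In the other cases put $r_n^2=M_n/f_n(M_n)$ and $v_n=u_n(x_n+r_n\,\cdot)/M_n$. Then $r_n\to0$ and
\[
-\Delta v_n+r_n^2v_n=f_n(M_nv_n)/f_n(M_n)
\]
outside the rescaled obstacle. By \eqref{mean} and elliptic estimates, a subsequence converges to a bounded $v\not\equiv0$. The limit domain is $\R^N$, or $\R^N$ minus a point, or a half-space, or a translated dilation of $\R^N\setminus K$. In the last two cases $v$ vanishes on the boundary. The limit domain is connected, so $v$ is positive in it.

In cases b) and c) we have $-\Delta v=v^p$, and an isolated singularity is removable. For $p$ as in \eqref{pow} there is no positive solution in $\R^N$, and none in a half-space with zero boundary values \cite[Theorems 8.1 and 8.2]{QS}. This settles b), where the last limit domain does not occur.

If $(N-2)p\le N$, the inequality $-\Delta v\ge v^p$ has no positive solution outside a ball (see \cite{AS}). Suppose instead that the limit obstacle is star-shaped, say about $0$. By \cite[Theorem 2.3]{PQS}, $v=O(|x|^{-2/(p-1)})$ and $|\nabla v|=O(|x|^{-(p+1)/(p-1)})$. Since $2(p+1)/(p-1)>N$, the Pohozaev identity has no term at infinity. With $\mathbf n$ the normal pointing into the obstacle, it reads
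\[
\Big(\frac N{p+1}-\frac{N-2}2\Big)\int v^{p+1}=\frac12\int_{\text{boundary}}|\nabla v|^2\,x\cdot\mathbf n\le0 .
\]
This is a contradiction, which settles c).

In case d), $r_n^2=M_n^{-2}+s\tau_n^2$, so the rescaled obstacles have bounded diameter. Also $f_n(M_nv_n)/f_n(M_n)\ge v_n^3$. Hence $-\Delta v\ge v^3$ outside a ball, which is impossible for $N\le3$.
\end{proof}

\section{Compactness Condition}\label{compactness}

This section is devoted to the following result, which needs neither a bound on the action nor hypothesis (U).

\begin{proposition}\label{local}
Let $(K_n,f_n)$ be admissible and let $u_n\le M$ be positive solutions of $(P_n)$. Then the sets $\{u_n\ge\delta\}$ are uniformly bounded. Consequently $u_n(x)\le Ce^{-|x|/2}$.
\end{proposition}

We first show that $u$ cannot be monotone in a large ball around a point of $A$.

\begin{lemma}\label{monotone}
There is an integer $b\ge2$, independent of $n$, such that if $\xi\in A$ and $B_b(\xi)\subset\Omega$, then no directional derivative of $u$ is positive throughout $B_b(\xi)$.
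\end{lemma}

\begin{proof}
Such a derivative would be a positive solution of the linearized equation. Then $\|\phi\|^2\ge\int f'(u)\phi^2$ on $H^1_0(B_b(\xi))$. If $\chi$ is Lipschitz and vanishes outside this ball, the equation gives
\begin{equation}\label{cacc}
\|u\chi\|^2=\int f(u)u\chi^2+\int u^2|\nabla\chi|^2 .
\end{equation}
Hence $\int(f'(u)u^2-f(u)u)\chi^2\le\int u^2|\nabla\chi|^2$. By (A1), $f'(t)-f(t)/t\ge c$ on $[\delta,M]$, so $\int_Au^2\chi^2\le C\int u^2|\nabla\chi|^2$. As $f(u)\le\frac34u$ outside $A$, a second use of \eqref{cacc} gives
\[
\int u^2\chi^2\le C\int u^2|\nabla\chi|^2 .
\]
Thus $m_j=\int_{B_j(\xi)}u^2$ satisfies $m_j\le C(m_{j+1}-m_j)$ for $1\le j<b$. By the Harnack inequality $m_1\ge c$. So $c(1+1/C)^{b-1}\le m_b\le Cb^N$, which fails for large $b$.
\end{proof}

\begin{lemma}\label{planes}
There are $L>0$, $\eta\in(0,1/100)$ and $r_0$, independent of $n$, with the following property. Let $r\ge r_0$, $x_0\in A$, $|\omega|=1$ and $B_{2r}(x_0)\subset\Omega$. Suppose that every $y\in A\cap B_{2r}(x_0)$ satisfies $(y-x_0)\cdot\omega\le0$, and that those with $(y-x_0)\cdot\omega\ge-L$ lie in $B_{\eta r}(x_0)$. Then
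\[
(y-x_0)\cdot\omega\ge-L\qquad\text{for every }y\in A\cap B_{\eta r}(x_0).
\]
\end{lemma}

\begin{proof}
Choose coordinates with $x_0=0$ and $\omega=e_1$. Suppose that $y\in A\cap B_{\eta r}$ and $y_1<-L$. The radius $r_0$ will be chosen last. For $t\in[-2b,0]$ put
\[
x^t=(2t-x_1,x'),\qquad z_t(x)=u(x^t)-u(x),\qquad \Sigma_\varrho=\{x_1>t\}\cap B_\varrho(te_1).
\]
By the Harnack inequality, $u\ge2c_0$ on $B_1(y)$ for a constant $c_0>0$. On $B_1(y^t)$ we have $x_1\ge L-4b-1$, and so $d\ge L-4b-1$. Using Lemma \ref{decay}, fix $L\ge4b+4$ so large that $u\le c_0$ there. Then
\begin{equation}\label{seed}
z_t\ge c_0\quad\text{on }B_1(y^t),\qquad y^t_1\ge t+3 .
\end{equation}
The set $E=A\cap B_{2r}\cap\{x_1\ge-L\}$ is a compact subset of $B_{\eta r}$, and it contains $A\cap\Sigma_r$. We claim that the condition
\begin{equation}\label{Pt}
z_t\ge0\qquad\text{on }E\cap\{x_1>t\}
\end{equation}
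implies
\begin{equation}\label{strict}
z_t\ge\tfrac12c_0e^{-r/10}\min\{1,x_1-t\}\qquad\text{on }\overline B_{\eta r}\cap\{x_1\ge t\}.
\end{equation}

In $\Sigma_r$ we have $-\Delta z_t+z_t=q(x)z_t$, where $q\ge0$ is a difference quotient of $f$. At a point where $z_t<0$, \eqref{Pt} gives $u(x^t)<u(x)<\delta$, so $q\le3/4$. Hence the negative part $z_t^-$, extended by zero from $\Sigma_r$ to $B_r(te_1)$, is a subsolution of $-\Delta+\frac14$. By \eqref{barrier}, $z_t^-\le Ce^{-r/5}$ in $\Sigma_{r/2}$. It is subharmonic and vanishes on $\{x_1=t\}$, so
\[
z_t^-\le C_1e^{-r/5}(x_1-t)\qquad\text{in }\Sigma_{r/4}.
\]
Since $qz_t\ge-z_t^-$, the function $Z=z_t+C_1e^{-r/5}(x_1-t)$ satisfies
\[
Z\ge0,\qquad-\Delta Z+Z\ge0\qquad\text{in }\Sigma_{r/4}.
\]

A radial barrier provides $\vartheta=\vartheta(N)\in(0,1)$ with the following property: if $B_3(\xi)\subset\Sigma_{r/4}$ and $Z\ge m$ on $B_1(\xi)$, then $Z\ge\vartheta m(3-|x-\xi|)$ on $B_3(\xi)$. In particular $Z\ge\vartheta m$ on $B_1(\xi')$ whenever $|\xi'-\xi|\le1$. Given $x$ as in \eqref{strict}, start from \eqref{seed} and iterate along the segment from $y^t$ to $(\max\{x_1,t+3\},x')$. This takes at most $3\eta r$ steps, so
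\[
Z(x)\ge c_0\vartheta^{3\eta r}\min\{1,x_1-t\}.
\]
Fix $\eta$ with $\vartheta^{3\eta}\ge e^{-1/10}$. Since $x_1-t\le r\min\{1,x_1-t\}$, we obtain \eqref{strict} for large $r$. The claim is proved.

Condition \eqref{Pt} is vacuous for $t=0$, and it passes to the limit along decreasing values of $t$. The quotient $z_t(x)/(x_1-t)$ is continuous in $(x,t)$, with value $-2\partial_1u(x)$ at $x_1=t$. By \eqref{strict} and compactness, if \eqref{Pt} holds for some $t$, it holds for slightly smaller $t$. So \eqref{strict} holds for all $t\in[-2b,0]$.

It follows that $\partial_1u<0$ in $B_b(-be_1)$. In particular $u(-be_1)>u(0)\ge\delta$, and we contradict Lemma \ref{monotone}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The last assertion follows from the first and Lemma \ref{decay}. Suppose that $R=\max_A|x|\to\infty$ along a subsequence. Choose the axes so that $x_0=Re_1\in A$. Since $A\subset\overline B_R$,
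\begin{equation}\label{sphere}
|y-x_0|^2\le2R(R-y_1)\qquad\text{for all }y\in A.
\end{equation}

\emph{Step 1. The outermost bump is isolated and bounded.}
Put $A^0=A\cap B_{\eta R/4}(x_0)$ and $A'=A\setminus A^0$. By \eqref{sphere}, Lemma \ref{planes} applies with $r=R/4$ and $\omega=e_1$. Its conclusion and \eqref{sphere} give $A^0\subset\overline B_{\sqrt{2LR}}(x_0)$.

Now let $\omega$ be any unit vector. Apply the lemma with $r=\eta R/16$, at a point of $A^0$ that maximizes $y\cdot\omega$. It shows that $A^0$ has width at most $L$ in the direction $\omega$. Hence $\diam A^0\le L$. Note also that $f(u)\ge c$ on $B_1(x_0)$, by the Harnack inequality.

\smallskip
\emph{Step 2. The set $A'$ is not empty.}
Since $\int f(u)\partial_1u=\int\partial_1F(u)=0$, Lemma \ref{force} gives
\begin{equation}\label{total}
\int\partial_1\G f(u)\,d\nu=0,
\end{equation}
where $\nu\ne0$ is a non-negative measure on $K$. For $x\in B_\rho$ write
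\[
\partial_1\G f(u)(x)=\int\partial_1G(x-y)f(u(y))\,dy .
\]
The integrand is positive where $y_1>\rho$, and the ball $B_1(x_0)$ contributes at least $cG(R)$. If $A'$ were empty, the region $y_1\le\rho$ would contribute $O(e^{-(1+\sigma)R})$, by \eqref{fdecay}. Then $\partial_1\G f(u)>0$ on $K$, contrary to \eqref{total}.

\smallskip
\emph{Step 3. The force on the outermost bump.}
Set
\[
\ell=\dist(x_0,A')\in[\eta R/4,\,2R],\qquad r=\frac{2\ell}{4+\sigma},\qquad B=B_r(x_0),\qquad\kappa=\frac{\eta^2}{128}.
\]
Then $\kappa R<r<\ell/2$, $(2+\sigma)r\ge\ell+cR$, and $|x|\ge cR$ on $B$. Write $f(u)=g_0+g_1+g_2$, where $g_0$ and $g_1$ are the restrictions of $f(u)$ to the disjoint sets $B$ and $\{\dist(\cdot,A')\le\kappa R\}$. Put $v_i=\G_Kg_i$, so that $u=v_0+v_1+v_2$.

On $\overline B$ we have $d(x)\ge|x-x_0|-L$. By \eqref{fdecay},
\begin{gather}
g_0(x)\le Ce^{-(1+\sigma)|x-x_0|},\label{g0}\\
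\sum_{i=0}^2\int g_0\,\partial_1v_i=\int_B\partial_1F(u)=O\big(R^{N-1}e^{-(2+\sigma)r}\big)=o(G(\ell)).\label{balance}
\end{gather}
We will show that the terms $i=0,2$ are $o(G(\ell))$, and that the term $i=1$ is at most $-cG(\ell)$. This contradicts \eqref{balance} and completes the proof.

We use the following estimate. If $0\le m\le3R$ and $0\le g(y)\le C\min\{1,e^{-m+|y-x_0|}\}$, then
\begin{equation}\label{rough}
|\nabla\G_Kg(x)|\le CR^Ne^{-m+|x-x_0|}\qquad\text{for }x\in B.
\end{equation}
Indeed $g(y)\le Ce^{-m+|x-x_0|}e^{\min\{|x-y|,3R\}}$, and $\int G(z)e^{\min\{|z|,3R\}}dz\le CR^N$. This bounds $\G_Kg\le\G g$, and interior estimates then bound the gradient.

\emph{The term $i=0$.} On $B$ we have $G(y)\le CG(R)e^{|y-x_0|}$, so $\int Gg_0\le CG(R)$ by \eqref{g0}. Lemma \ref{green} and interior estimates give $|\nabla(\G g_0-v_0)(x)|\le CG(x)G(R)$ on $B$. Since $\int g_0\partial_1\G g_0=0$, it follows from \eqref{GG} that
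\[
\Big|\int g_0\,\partial_1v_0\Big|\le CG(R)^2\le CR^{-(N-1)/2}G(2R)=o(G(\ell)).
\]

\emph{The term $i=2$.} Let $g_2(y)\ne0$. If $d(y)$ is attained on $A^0$, then
\[
|y-x_0|+(1+\sigma)d(y)\ge(2+\sigma)r-C .
\]
If it is attained on $A'$, the left-hand side is at least $\ell+\sigma\kappa R$. By \eqref{fdecay}, estimate \eqref{rough} therefore applies to $g_2$ with $m=\ell+cR$. Together with \eqref{g0} it gives $\int g_0\partial_1v_2=o(G(\ell))$.

\emph{The term $i=1$.} Where $g_1\ne0$, the distance $d(y)$ is attained on $A'$, so $d(y)\ge\ell-|y-x_0|$. Hence \eqref{rough} applies with $m=\ell$, and
\begin{equation}\label{tail}
\int_{|x-x_0|>\kappa R}g_0|\nabla v_1|\le CR^{2N}e^{-\ell-\sigma\kappa R}=o(G(\ell)).
\end{equation}
By \eqref{sphere}, $y_1\le(1-4\kappa)R$ on $A'$. So $v_1$ is a bounded solution of $-\Delta v_1+v_1=0$ in the half-space $H=\{x_1>(1-3\kappa)R\}$, and
\[
v_1(x)=\int_{\partial H}P(x-y)v_1(y)\,dy',\qquad P(z)=-2G'(|z|)\frac{z_1}{|z|}.
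\]
Let $|x-x_0|\le\kappa R$, $y\in\partial H$ and $z=x-y$, so that $z_1\ge2\kappa R$. If $|z|\le5R$ and $R$ is large, \eqref{G} gives
\[
\frac{\partial_1P}{P}=\frac{G''}{G'}\,\frac{z_1}{|z|}+\frac1{z_1}-\frac{z_1}{|z|^2}\le-\frac\kappa5 .
\]
The region $|z|>5R$ contributes $O(e^{-4R})$ to both $v_1$ and $\partial_1v_1$. As $v_1\ge0$, we obtain
\begin{equation}\label{pull}
\partial_1v_1\le-\frac\kappa5v_1+Ce^{-4R}\qquad\text{in }B_{\kappa R}(x_0).
\end{equation}

Finally, let $\bar y\in A'$ be nearest to $x_0$, and choose $\xi$ with $|\xi|\ge\rho_1+2$ and $|\xi-\bar y|\le C$. By Lemma \ref{harnack}, $g_1\ge c$ on $B_1(\xi)$. By Lemma \ref{green}, $v_1\ge cG(\ell)$ on $B_1(x_0)$, where also $g_0\ge c$. With \eqref{tail} and \eqref{pull}, this gives $\int g_0\partial_1v_1\le-cG(\ell)$, as required.
\end{proof}

\section{The Counting Argument and Proof of the Main Results}\label{final}

Let $(K_n,f_n)$ be as in Theorem \ref{count}. Put $\eps_n=\capa K_n$, and write $\G_n,\zeta_n,\mu_n,\nu_n$ for the objects attached to $K_n$. By \eqref{cap} and Nash's inequality,
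\begin{equation}\label{nash}
\|\zeta_n\|_X\to0,\qquad\|\zeta_n\|_2^2\le C\eps_n^{(N+4)/(N+2)}=o(\eps_n).
\end{equation}
We have $\G_n=\Pi_n\G$, where $\Pi_n$ is the orthogonal projection of $H^1(\R^N)$ onto $H^1_0(\R^N\setminus K_n)$. Since $\varphi(1-\zeta_n)\to\varphi$ for $\varphi\in C^\infty_c(\R^N)$, the $\Pi_n$ converge strongly to the identity.

We take the right-hand side $g\in X$ of the equation as the unknown, and define
\begin{align*}
T_n(g)&=f_n(\G_ng),&\beta_n(g)&=\frac1{\eps_n}\int g\,\nabla\G_ng,\\
T(g)&=f(\G g),&\beta(g)&=\int\G g\,\nabla\G g\;d\mu .
\end{align*}
The bounded positive solutions of $(P_n)$ are the functions $\G_ng$ with $g=T_n(g)\ne0$. Since $T_n(g)\nabla\G_ng=\nabla F_n(\G_ng)$,
\begin{equation}\label{exact}
\eps_n\beta_n(g)=\int\big(g-T_n(g)\big)\nabla\G_ng\qquad\text{for all }g\in X.
\end{equation}
As in uniqueness proofs based on Pohozaev identities (see for instance \cite{CLL}), this identity will remove the degeneracy due to translations.

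\begin{lemma}\label{C1}
$T_n\to T$ and $\beta_n\to\beta$, together with their first derivatives, uniformly on bounded subsets of $X$.
\end{lemma}

\begin{proof}
The maps $T_n,T:X\to X$ are of class $C^1$ and vanish at $0$. Given $\epsilon>0$, for large $n$ and bounded $t,t'$ we have
\begin{equation}\label{modulus}
|f_n'(t)-f'(t')|\le\epsilon+C_\epsilon|t-t'| .
\end{equation}
For $g$ in a bounded set, \eqref{diff} then gives
\[
|T_n'(g)h-T'(g)h|\le\epsilon|\G h|+C_\epsilon\|h\|_X\,\zeta_n .
\]
This proves the first assertion.

Let $\|g\|_X\le1$, $\psi\in C_c^\infty(\R^N)$ and $h_n=\G g-\G_ng$. Then $h_n=\G g$ on $K_n$ and $|h_n|\le C\zeta_n$. By \eqref{nash},
\begin{align*}
\int\psi\,d\nu_n[g]-\eps_n\int\psi\,\G g\,d\mu_n&=(h_n,\psi\zeta_n)-(\zeta_n,\psi h_n)\\
&=-\int h_n\big(2\nabla\zeta_n\cdot\nabla\psi+\zeta_n\Delta\psi\big)=o(\eps_n),
\end{align*}
uniformly in $g$. The total variation of $\nu_n[g]$ is at most $\int|g|\zeta_n=\eps_n\int\G|g|\,d\mu_n\le C\eps_n$. The functions $\G g$ and $\partial_i\G g$ range in a precompact subset of $C(\overline B_\rho)$. By uniform approximation we may therefore replace $\psi$ by $\partial_i\G g$, and $\mu_n$ by $\mu$, keeping a uniform error $o(\eps_n)$.

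By \eqref{id}, $\beta_n\to\beta$ uniformly on the unit ball. These maps are quadratic, so the rest follows by polarization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Put $g_y=f(w_y)$, so that $\G g_y=w_y$ and $\beta(g_y)=-\nabla\Gamma(y)$. Differentiating in $y$, we get
\begin{equation}\label{hess}
\beta'(g_y)(a\cdot\nabla g_y)=D^2\Gamma(y)\,a\qquad\text{for }a\in\R^N.
\end{equation}
Since $w$ is radial, we also have
\begin{equation}\label{gram}
\int(a\cdot\nabla g_y)\nabla w_y=\|\partial_1w\|^2\,a .
\end{equation}

i) Fix a critical point $y$ of $\Gamma$. On $X\times\R^N$ consider
\[
\Psi_n(g,\alpha)=\big(g-T_n(g)-\alpha\cdot\nabla g_y,\ \beta_n(g)\big),
\]
and define $\Psi$ in the same way from $T$ and $\beta$. Then $\Psi(g_y,0)=0$, and $\Psi'(g_y,0)$ is a compact perturbation of the identity. If $(h,\alpha)$ lies in its kernel, then $\phi=\G h$ solves
\[
-\Delta\phi+\phi-f'(w_y)\phi=\alpha\cdot\nabla g_y .
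\]
Testing with $\nabla w_y$ and using \eqref{gram}, we find $\alpha=0$. By (U), $h=a\cdot\nabla g_y$ for some $a$, and \eqref{hess} gives $a=0$. So $\Psi'(g_y,0)$ is invertible.

By Lemma \ref{C1} and the contraction principle, there is a fixed ball around $(g_y,0)$ in which $\Psi_n$ has exactly one zero $(g_n,\alpha_n)$ for large $n$, and this zero tends to $(g_y,0)$. The functions $u_n=\G_ng_n$ are uniformly bounded and converge to $w_y$ in $H^1(\R^N)$. By \eqref{exact} and \eqref{gram},
\[
0=\int(\alpha_n\cdot\nabla g_y)\nabla u_n=\|\partial_1w\|^2\alpha_n+o(|\alpha_n|).
\]
Hence $\alpha_n=0$, and $u_n$ is a positive solution.

ii) Let $\tilde u_n\le M$ be positive solutions along a subsequence. By Proposition \ref{local}, $\tilde u_n\le Ce^{-|x|/2}$, so they are bounded in $H^1(\R^N)$. Along a further subsequence they converge almost everywhere, and $\tilde g_n=f_n(\tilde u_n)$ converges in $X$ to some $g$. We have $g\ne0$, because $\delta\le\max\tilde u_n\le C\|\tilde g_n\|_X$.

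By \eqref{exact}, $\beta_n(\tilde g_n)=0$. Lemma \ref{C1} gives $g=T(g)$ and $\beta(g)=0$. So $g=g_y$ for a critical point $y$ of $\Gamma$. For large $n$, the pair $(\tilde g_n,0)$ must then be the zero of $\Psi_n$ found in i).

iii) Let $u_n$ be as in i). On $H^1(\R^N)$ consider the compact self-adjoint operators
\[
S_n\phi=\G_n\big(f_n'(u_n)\Pi_n\phi\big),\qquad S\phi=\G\big(f'(w_y)\phi\big).
\]
By \eqref{modulus} and the convergence $u_n\to w_y$ in $L^N$, we have $S_n-\Pi_nS\Pi_n\to0$ in norm. As $S$ is compact, $S_n\to S$ in norm. The Morse index of $u_n$ is the number of eigenvalues of $S_n$ larger than $1$.

By (U), one eigenvalue of $S_n$ tends to a limit larger than $1$, exactly $N$ eigenvalues $k_n^i$ tend to $1$, and the others stay below $1-c$. Along a subsequence, orthonormal eigenfunctions $\phi_n^i$ for the $k_n^i$ converge to $a^i\cdot\nabla w_y$, where $a^1,\dots,a^N$ is an orthogonal basis of $\R^N$. They are bounded in $L^\infty$, as one sees by iterating $|\phi_n^i|\le C\G|\phi_n^i|$. So $h_n^i=f_n'(u_n)\phi_n^i$ converges to $a^i\cdot\nabla g_y$ in $X$, and $T_n'(g_n)h_n^i=k_n^ih_n^i$.

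Differentiating \eqref{exact} at $g_n$, we obtain
\[
\beta_n'(g_n)h_n^i=\frac{1-k_n^i}{\eps_n}\int h_n^i\,\nabla u_n .
\]
By \eqref{hess} and \eqref{gram}, each $a^i$ is an eigenvector of $D^2\Gamma(y)$, with eigenvalue $\|\partial_1w\|^2\lim(1-k_n^i)/\eps_n$. Hence $k_n^i\ne1$ for large $n$, and $k_n^i>1$ exactly when that eigenvalue is negative.
\end{proof}

\begin{remark}\label{point}
If $K_n$ shrinks to the origin, then $\capa K_n\to0$ because $N\ge2$, and $\Gamma=w^2/2$. This function has a single critical point, a non-degenerate maximum. Theorem \ref{count} then gives a single solution, of Morse index $N+1$.
\end{remark}

\begin{proof}[Proof of Theorems \ref{model} and \ref{power}\,i)]
Suppose that the conclusion fails along a sequence $\la_n\to0$. After rescaling, $K_n=\sqrt{\la_n}K$, and $f_n(t)$ is either $t^p$ or $t^3/(1+s\la_nt^2)$. This sequence is admissible, and its limit is a subcritical power, which satisfies (U). By Lemma \ref{bounded}\,c) and d), all positive solutions are uniformly bounded. Theorem \ref{count} and Remark \ref{point} give a contradiction.
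\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
i) If the statement fails, it fails along a sequence of obstacles which, after translation, shrink to the origin. This contradicts Lemma \ref{bounded}\,a), Theorem \ref{count} and Remark \ref{point}.

ii) Let $\xi_j=jRe_1$ for $0\le j<k$, and let $\mu$ give mass $1/k$ to each $\xi_j$. We first show that, for large $R$, $\Gamma$ has exactly $2k-1$ critical points, all non-degenerate.

Put $W(t)=w(|t|)^2$. The quotient $W'(t)/t$ is negative for all $t$, including $t=0$. So the critical points of $\Gamma$ lie on the $x_1$-axis. There the Hessian is block diagonal, and negative definite in the transversal directions. On the axis, $2k\Gamma=\sum_jW(t-jR)$, and the equation for $w$ shows that $W''>0$ for $|t|\ge t_1$, with $t_1$ large.

On $[jR-t_1,jR+t_1]$ the sum is $C^2$-close to a translate of $W$, so it has one critical point there, a non-degenerate maximum. Between two consecutive intervals its second derivative is positive and its first derivative changes sign. On the two remaining half-lines its derivative does not vanish. This gives the count.

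Now let $K$ be any obstacle and put $a_n=\capa(n^{-1}K)$. Take $n^{-1}K$ together with closed balls of capacity $a_n$ centred at $\xi_1,\dots,\xi_{k-1}$. Join consecutive pieces by disjoint smooth arcs that run in their complement, inside a fixed ball, and meet them transversally. Arcs have zero capacity because $N\ge3$. So a thin smooth regular neighbourhood $K_n$ of the union satisfies $\eps_n\le(k+1/n)a_n$. Retracting the chain of arcs and balls shows that $K_n$ is ambient isotopic to $K$.

If $\varphi$ is a cut-off function equal to $1$ near $\xi_j$, then by \eqref{nash}
\[
a_n\le\|\varphi\zeta_n\|^2=\eps_n\int\varphi^2d\mu_n+\int\zeta_n^2|\nabla\varphi|^2=\eps_n\Big(\int\varphi^2d\mu_n+o(1)\Big).
\]
So every weak limit of $(\mu_n)$ gives mass at least $1/k$ to each $\xi_j$, that is, $\mu_n\rightharpoonup\mu$. Lemma \ref{bounded}\,a) and Theorem \ref{count} conclude the proof.
\end{proof}

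\begin{proof}[Proof of Theorem \ref{compact}]
Lemma \ref{bounded}\,a), b) and Proposition \ref{local}, applied to constant sequences $(K,f)$, give the pointwise bound. Any sequence of positive solutions is then bounded in $H^1_0(\Omega)$, and $f(u_n)$ converges in $L^2$ along a subsequence. So $u_n=\G_Kf(u_n)$ converges in $H^1_0(\Omega)$. The limit is not zero, since $\max u_n\ge\delta$ and the convergence is also uniform.

The map $u\mapsto\G_Kf(u)$ sends bounded subsets of $Y_a$ to sets of uniformly Lipschitz functions bounded by $Ce^{-(1+\gamma)a|x|}$. It is therefore a compact $C^1$ map from $Y_a$ to $Y_{a'}$, for $a\le a'<(1+\gamma)a$. Its non-zero fixed points lie in a set $\{\delta/2<\|u\|_{Y_a}<C\}$. So the total degree is defined, and by commutativity of the fixed point index it does not depend on $a$.

We now make two homotopies. If $f$ is asymptotically linear, we join it by a segment to the function \eqref{sat} with $s=1/2$. If $f$ is a power, we move the exponent into the range $(N-2)p\le N$. Next we replace $K$ by $\tau K$, and let $\tau$ decrease from $1$ to a small $\tau_0>0$. On the fixed domain $\Omega$ this amounts to the equation $-\Delta u+\tau^2u=\tau^2f(u)$.

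Every sequence of parameters along these homotopies has an admissible subsequence to which Lemma \ref{bounded}\,a) or b) applies. By Proposition \ref{local}, the non-zero fixed points stay bounded in $Y_a$ for $a<\tau_0/2$, and their maxima are at least $\delta$. So the degree does not change.

At the end of the homotopy, Theorem \ref{unique}\,i) or Theorem \ref{power}\,i) gives a single solution, non-degenerate and of Morse index $N+1$. For eigenvalues $\ge1$, the linearized map has the same generalized eigenspaces in $Y_a$ as in $H^1_0(\Omega)$. Indeed it maps $Y_a$ into $H^1_0(\Omega)$, where it is self-adjoint for the natural scalar product, and its eigenfunctions there are $O(e^{-\tau_0|x|/2})$. The Leray--Schauder formula gives the degree $(-1)^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}\,ii)]
Here $\la\in(0,1]$ is again a parameter. We trap a solution in an almost closed cavity. To do so we use the penalization of \cite{dPF}, with a Hardy weight as in \cite{MV}. Put
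\[
\alpha=\frac2{p-1}\in\Big(\frac{N-2}2,\,N-2\Big),\qquad h_0=\alpha(N-2-\alpha)\in\Big(0,\,\frac{(N-2)^2}4\Big).
\]
Let $K_\epsilon$ be an obstacle that fills the shell $\{1\le|x|\le2\}$ except for a set of measure at most $\epsilon$. It is obtained by drilling a thin channel and rounding the edges. Define
\[
\tilde f(x,t)=t_+^p\quad\text{if }|x|<2,\qquad\tilde f(x,t)=\min\{t_+^p,\,h_0|x|^{-2}t_+\}\quad\text{if }|x|\ge2 .
\]
Let $J$ be the action functional of $-\Delta u+\la u=\tilde f(x,u)$ on $H^1_0(\R^N\setminus K_\epsilon)$. Since $\tilde f/t$ is non-decreasing in $t>0$,
\[
J(u)-\frac{J'(u)u}{p+1}\ge\Big(\frac12-\frac1{p+1}\Big)\int\Big(|\nabla u|^2+\la u^2-h_0\frac{u^2}{|x|^2}\Big).
\]
By Hardy's inequality, Palais--Smale sequences are bounded. They are precompact, because $p$ is subcritical and $\tilde f/t\to0$ uniformly as $|x|\to\infty$. The mountain pass theorem gives a positive solution $u$.

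A fixed test function supported in $B_1$ bounds the mountain pass level, so $\|\nabla u\|_2\le C$ independently of $\epsilon$ and $\la$. Since $-\Delta u\le u^p$ in $\R^N$ with $p$ subcritical, also $u\le C$.

We claim that $\max_{|x|=2}u\to0$ as $\epsilon\to0$, uniformly in $\la$. Along any sequence with $\epsilon\to0$, a subsequence of the solutions converges weakly in $D^{1,2}(\R^N)$ to some $u_*\ge0$. This limit vanishes in the shell and satisfies $-\Delta u_*\le h_0|x|^{-2}u_*$ for $|x|>2$. By Hardy's inequality, $u_*=0$ for $|x|>1$. The mean value inequality \eqref{mean} now gives the claim.

The function $\psi=h_0^{1/(p-1)}|x|^{-\alpha}$ solves $-\Delta\psi=h_0|x|^{-2}\psi$. Fix $\epsilon$ so small that $u\le\psi$ on $\{|x|=2\}$ for all $\la\in(0,1]$. Testing with $(u-\psi)^+$ on $\{|x|>2\}$ and using Hardy's inequality, we get $u\le\psi$ there. This means that $u^{p-1}\le h_0|x|^{-2}$ for $|x|\ge2$, so $u$ solves \eqref{P}.

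Moreover $\max u^{p-1}\ge h_0/4$. Otherwise $u^{p-1}\le h_0|x|^{-2}$ everywhere, and Hardy's inequality would force $u=0$.

On the other hand, Theorem \ref{count}\,i) and Remark \ref{point} give, after rescaling, a positive solution with maximum $O(\la^{1/(p-1)})$ as $\la\to0$. For small $\la$ the two solutions are different.
\end{proof}

\end{document}
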